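\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\Pj}{{\bf P}^1}
\newcommand{\G}{{\cal G}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.} }
\title{Beauville surfaces, simple groups and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Strengthening a theorem of Gonz\'alez-Diez and Jaikin-Zapirain, we show that every number field $K$ is the field of moduli of a Beauville surface whose group is simple: one can use $PSp_{2n}(p)$ for every odd prime $p$ and every $n$ beyond a bound depending only on $K$. The homeomorphism types of the Galois conjugates of this surface correspond bijectively to the infinite places of $K$. We also show that, with suitable groups $L_d(p)$ and $U_d(p)$, one of the two curves can be a Hurwitz curve with field of moduli $K$.
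\end{abstract}

\section{Introduction}

Beauville surfaces, introduced by Catanese~\cite{Cat}, are rigid algebraic surfaces which can be described entirely in terms of finite groups. The absolute Galois group $\G={\rm Gal}\,\overline\Q/\Q$ permutes them, and it can change their fundamental groups. Much of the work on them has followed two separate lines, one concerning this action and the other concerning the simple groups which can be used to construct them. Here we show that simple groups suffice to produce every possible type of Galois orbit.

We consider only surfaces of unmixed type. A {\sl Beauville structure\/} for a finite group $G$ consists of two generating triples $(x_i,y_i,z_i)$, $i=1,2$, such that
\begin{description}
\item[\rm(1)] each triple has product $1$,
\item[\rm(2)] in each triple the reciprocals of the three orders have sum less than $1$, and
\item[\rm(3)] no subgroup of prime order in $\langle x_1\rangle$, $\langle y_1\rangle$ or $\langle z_1\rangle$ is conjugate to a subgroup of $\langle x_2\rangle$, $\langle y_2\rangle$ or $\langle z_2\rangle$.
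\end{description}
Each triple defines a regular covering ${\cal C}_i\to\Pj$ branched over $0,1$ and $\infty$, that is, a regular {\it dessin}. The corresponding {\sl Beauville surface\/} is ${\cal S}=({\cal C}_1\times{\cal C}_2)/G$. If $K\subset\overline\Q\subset\C$ is a number field, we write $\G_K$ for the subgroup of $\G$ fixing it. A surface, curve or dessin has {\sl field of moduli\/} $K$ if $\G_K$ is the stabiliser of its isomorphism class, so that its Galois orbit is a copy of $\G/\G_K$.

Bauer, Catanese and Grunewald~\cite{BCG} conjectured that $A_5$ is the only non-abelian finite simple group without a Beauville structure. Fuertes and Jones~\cite{FJ} confirmed this for the groups $L_2(q)$ and the Suzuki and Ree groups, and the conjecture was later proved in~\cite{GLL,GM,FMP}. On the arithmetic side, following the work in~\cite{BCG15} on moduli spaces, Gonz\'alez-Diez and Jaikin-Zapirain~\cite{GJ} showed that $\G$ acts faithfully on Beauville surfaces, and on the regular dessins of each hyperbolic type. As Kucharczyk~\cite{Kuc} noted, it therefore acts faithfully on Hurwitz curves.

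These faithfulness theorems neither prescribe the group nor identify the field of moduli. Large explicit orbits have been obtained from $L_2(p)$ and $PGL_2(p)$ in~\cite{GT,GJT}, but dessins with group $L_2(q)$ always have soluble fields of moduli~\cite{Gui}. Even with arbitrary groups, the search for regular dessins with specific non-abelian fields of moduli, prompted by~\cite{CJSW}, has led to rather special fields, such as the radical extensions in~\cite{Her,DKU}. This leaves the following question:

\medskip
\centerline{\sl Which number fields arise from Beauville surfaces with simple groups?}
\medskip

\noindent We will show that they all do. Our main result, Theorem~4.2, is that {\sl for each number field $K$ there is an integer $n_0$ such that, for all $n\geq n_0$ and all odd primes $p$, the group $PSp_{2n}(p)$ yields a Beauville surface with field of moduli $K$.} This surface is defined over $K$, and two of its conjugates have isomorphic fundamental groups only if they are isomorphic or complex conjugate. In particular, $\G$ acts faithfully on the Beauville surfaces obtained from any family of these groups of unbounded rank, such as the groups $PSp_{2n}(3)$.

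In that construction the orders of the generators vary with $n$ and $p$. In Theorem~6.4 we show that every number field still occurs, with simple groups $L_d(p)$ and $U_d(p)$, if the first triple is required to have the extremal type $(2,3,7)$. These groups are known to be Hurwitz groups for large $d$ (see~\cite{LTW,LT}); what is new is the control of the Galois action.

In both cases we first encode $K$ in an irreducible representation whose image is far from simple. We then apply Katz's middle convolution~\cite{Katz}, which is invertible and Galois-equivariant, to make the image a classical group. Dettweiler and Reiter~\cite{DR00} used this operation to realise classical groups as Galois groups. Hall~\cite{Hall} used it for hyperelliptic curves, and our use of quadratic unipotent elements in \S4 follows his. The description of convolution by reflections in \S5 comes from Crawley-Boevey and Shaw~\cite{CBS}, and the passage from dense representations of triangle groups to simple quotients is as in~\cite{LLM}. We use the notation of the {\sl ATLAS\/} for linear and unitary groups.

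\section{The Galois action on Beauville structures}

Let $F=\langle x,y,z\mid xyz=1\rangle$ be the fundamental group of $\Pj\setminus\{0,1,\infty\}$. We identify representations of $F$ with local systems, and generating triples for $G$ with epimorphisms $F\to G$.

Each $\sigma\in\G$ induces an automorphism of the profinite completion $\hat F$, defined up to inner automorphisms. Composing a continuous homomorphism $\rho$ on $\hat F$ with it gives a homomorphism $\rho^\sigma$. We choose conventions so that if $\rho$ describes a covering then $\rho^\sigma$ describes its conjugate under $\sigma$. By the branch cycle lemma, $x,y$ and $z$ are sent to conjugates of their $c(\sigma)$-th powers, where $c$ is the inverse of the cyclotomic character. Complex conjugation acts by inverting $x$ and $y$.

We need two facts due to Catanese~\cite{Cat,Cat03}; see also~\cite{GT}. Firstly, an isomorphism of Beauville surfaces lifts to an isomorphism of the products of curves, which preserves or transposes the factors and carries one group to the other. Secondly, suppose that two Beauville surfaces have isomorphic fundamental groups. Then, possibly after transposing the factors, each covering ${\cal C}_i\to{\cal C}_i/G$ for one surface is isomorphic to the corresponding covering for the other, or to its complex conjugate. (Here the three branch points may be permuted.)

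We say that a Beauville structure {\sl realises\/} $K$ if its surface $\cal S$ has these properties:
\begin{description}
\item[\rm(a)] $\cal S$ has field of moduli $K$, and has a model over $K$;
\item[\rm(b)] ${\cal S}^\sigma$ and ${\cal S}^\tau$ have isomorphic fundamental groups if and only if the restrictions of $\sigma$ and $\tau$ to $K$ are equal or complex conjugate, in which case they are homeomorphic.
\end{description}

\begin{prop}
Let $\rho_1,\rho_2:F\to G$ be a Beauville structure for a non-abelian simple group $G$. Suppose that
\begin{description}
\item[\rm(i)] the six cyclic subgroups generated by the $x_i,y_i,z_i$ are pairwise inequivalent under ${\rm Aut}\,G$;
\item[\rm(ii)] if $\ker\rho_1^\sigma=\ker\rho_1$ then $\sigma\in\G_K$;
\item[\rm(iii)] if $\sigma\in\G_K$ then $\rho_i^\sigma=\theta_i\circ\rho_i$ for $i=1,2$, where $\theta_1$ and $\theta_2$ are automorphisms of $G$ with the same image in ${\rm Out}\,G$.
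\end{description}
Then this structure realises $K$.
\end{prop}

\pf The surface ${\cal S}^\sigma$ is given by $\rho_1^\sigma$ and $\rho_2^\sigma$, and each of its six cyclic subgroups is conjugate to the corresponding subgroup for $\cal S$. By (i), the isomorphisms in Catanese's results can therefore neither transpose the factors nor permute the branch points. Thus ${\cal S}^\sigma\cong{\cal S}$ implies that $\ker\rho_1^\sigma=\ker\rho_1$, so $\sigma\in\G_K$. The converse follows from (iii).

Similarly, an automorphism of $\cal S$ lifts to a pair $(h_1,h_2)$ inducing the identity on each copy of $\Pj$, so $h_1,h_2\in G$. This pair normalises the diagonal subgroup, and $G$ has trivial centre, so $h_1=h_2$. Thus ${\rm Aut}\,{\cal S}=1$, and Weil's criterion~\cite{Weil} gives a model over $K$.

If ${\cal S}^\sigma$ and ${\cal S}^\tau$ have isomorphic fundamental groups, then their first dessins are isomorphic or complex conjugate. By (ii), the restrictions of $\sigma$ and $\tau$ to $K$ are equal or complex conjugate. Conversely, in these cases the surfaces are isomorphic or complex conjugate by (a), and hence homeomorphic. \done

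When $K$ is real, condition (iii) for complex conjugation says that the structure is strongly real in the sense of~\cite{FJ}.

\section{Middle convolution and hypergeometric triples}

Let $V$ be a representation of $F$ over $\C$ or a finite field, and let $\lambda\neq1$ be a root of unity in that field. The {\sl middle convolution\/} $MC_\lambda(V)$ is the local system whose fibre at $t$ is
\[H^1\bigl(\Pj,\,j_*(V\otimes{\cal L}_{\lambda,t})\bigr).\]
Here ${\cal L}_{\lambda,t}$ is the Kummer system in the variable $s$ associated with $t-s$, with monodromy $\lambda$ at $t$ and $\lambda^{-1}$ at $\infty$, and $j$ is the inclusion of $\Pj\setminus\{0,1,\infty,t\}$. We put $MC_1(V)=V$. The following results are due to Katz~\cite{Katz}, and for general coefficient fields to Dettweiler and Reiter~\cite{DR00,DR07}.

\begin{prop}
Let $V$ be absolutely irreducible, with $\dim V\geq2$, and let $W=MC_\lambda(V)$ where $\lambda\neq1$.
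\begin{enumerate}
\item $W$ is absolutely irreducible, of dimension
\[\rk(V(x)-1)+\rk(V(y)-1)+\rk(V(z)-\lambda)-\dim V.\]
\item For $g=x$ or $y$, the restriction of $W(g)$ to the image of $W(g)-1$ is similar to that of $\lambda V(g)$ to the image of $V(g)-1$. The restriction of $W(z)$ to the image of $W(z)-\lambda^{-1}$ is similar to that of $\lambda^{-1}V(z)$ to the image of $V(z)-\lambda$.
\item If $\dim W\geq2$ then $MC_\mu(W)\cong MC_{\lambda\mu}(V)$.
\item The dual $W^*$ is isomorphic to $MC_{\lambda^{-1}}(V^*)$. \hfill$\square$
\end{enumerate}
\end{prop}

The definition also makes sense in \'etale cohomology, and the comparison theorem shows that it gives the same result. Thus, if we identify $\C$ with $\overline\Q_p$ and $V$ extends continuously to $\hat F$, then so does $MC_\lambda(V)$. Since the punctured line and its diagonal are defined over $\Q$, we have
\begin{equation}
MC_\lambda(V)^\sigma\cong MC_{\lambda^{c(\sigma)}}(V^\sigma)\qquad(\sigma\in\G).
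\end{equation}

The second triple in each of our structures will come from a lemma of Levelt (see~\cite[\S3]{BH}). We include the proof since we need it over arbitrary fields.

\begin{lemma}
Let $f_1$ and $f_2$ be coprime monic polynomials of degree $d\geq2$ over a field, with non-zero constant terms. Up to conjugacy there is a unique pair of matrices $A,B$ with characteristic polynomials $f_1,f_2$ and $\rk(A-B)=1$, namely the companion matrices. It is absolutely irreducible.
\end{lemma}

\pf Let $H=\ker(A-B)$. A common invariant subspace either lies in $H$ or contains the image of $A-B$, so $A$ and $B$ agree on the subspace or on the quotient. Since $f_1$ and $f_2$ are coprime, this gives irreducibility over every extension field. Choose $v\neq0$ with $A^iv\in H$ for $0\leq i\leq d-2$. Then $A^iv=B^iv$ for $0\leq i\leq d-1$. If these vectors were dependent they would span a common invariant subspace of $H$, so they form a basis, in which $A$ and $B$ are companion matrices. \done

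We call $(A,A^{-1}B,B^{-1})$ the {\sl hypergeometric triple\/} of $f_1$ and $f_2$. If $\det A=\det B$, its middle term is a transvection.

\section{Symplectic groups $PSp_{2n}(p)$}

First we need a criterion for generation. It rests on the following result of Guralnick and Saxl~\cite[Theorem~7.1]{GS}, which uses the classification of finite simple groups. Let $H$ be a finite irreducible, primitive and tensor-indecomposable linear group of dimension $d>16$ over an algebraically closed field. If $H$ contains an element $g\neq1$ with $\rk(g-1)\leq\sqrt d/2$, then $H$ normalises and contains either a quasisimple classical group on its natural module or an alternating group on its deleted permutation module.

\begin{lemma}
Let $p$ be an odd prime, let $n>8$, and let $H=\langle x,y\rangle$ be an absolutely irreducible subgroup of $Sp_{2n}(p)$. Suppose that $(y-1)^2=0$, that the minimal polynomial of $x$ is not a polynomial in $X^j$ for any $j>1$, and that $H$ contains an element $g\neq1$ with $\rk(g-1)\leq\sqrt{2n}/2$. Then $H=Sp_{2n}(p)$.
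\end{lemma}

\pf We work over $\overline F_p$. Suppose that $H$ has a system of imprimitivity with $j>1$ blocks. Then $y$ fixes each block, since a cycle of length $p$ would force its minimal polynomial to have degree at least $3$. Hence $x$ permutes the blocks in a single cycle, so its minimal polynomial is a polynomial in $X^j$, a contradiction.

Suppose that $H$ preserves a non-trivial tensor decomposition. As $p$ is odd, a tensor product of two non-identity unipotent matrices has a Jordan block of size at least $3$. Thus $y$ is scalar on one factor. Then $H$ acts on that factor projectively through a cyclic group, contradicting irreducibility.

The result of Guralnick and Saxl now applies. The absolutely irreducible subgroup it provides preserves an alternating form, and hence no non-zero symmetric form. This excludes the alternating and orthogonal groups, while the linear and unitary groups preserve no such form at all. The subgroup is therefore symplectic, and must be $Sp_{2n}(p)$. \done

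\begin{thm}
For each number field $K$ there is an integer $n_0$ such that, for all $n\geq n_0$ and all odd primes $p$, the group $PSp_{2n}(p)$ admits a Beauville structure which realises $K$.
\end{thm}

\pf We will obtain the first triple from a family of hyperelliptic curves, and take the second to be hypergeometric. Throughout, $n$ is large, and all implied constants are independent of $n$ and $p$.

\step1 {\sl A Bely\u\i\ function.} Write $K=\Q(\alpha)$, where $\alpha\neq0$ and no ratio of two distinct conjugates of $\alpha$ is a root of unity; this can be arranged by adding a large integer to $\alpha$. Bely\u\i's algorithm~\cite{Bel} gives a non-constant $b\in\Q(s)$ which sends $0,\alpha,\infty$ and all its critical points into $\{0,1,\infty\}$. Put
\[\varphi=\frac{4(b^2-b+1)^3}{27b^2(b-1)^2}\in\Q(s).\]
Then $\varphi$ is branched only over $0,1$ and $\infty$. All its ramification indices over $0$ are $3$, all those over $1$ are $2$, and all its poles have even order. The poles include $0$, $\infty$ and the conjugates of $\alpha$. Let $r$ be the degree of $\varphi$, a multiple of $6$, and let $E$ be the least common multiple of the orders of its poles.

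\step2 {\sl A family of curves of genus $n$.} By Chebyshev's estimates there is a prime $\ell=O(\log n)$ not dividing $2n(2n+r)rEp$. Choose $m$ with
\[m\equiv2n\ {\rm mod}\ (r),\qquad m\equiv0\ {\rm mod}\ (\ell),\qquad E+1<m\leq E+1+\ell r,\]
and define $h$ and $k$ by
\[2n=hr+m,\qquad h=k+m-1.\]
Then $m$ is even, $m=O(\log n)$, and $k>m+E$. Since $hr\equiv2n$ and $kr\equiv2n+r$ mod~$(\ell)$, the prime $\ell$ divides neither $h$ nor $k$.

Let $g\in\Q[w]$ be the polynomial of degree $h$ with $g(0)=0$, $g(1)=1$ and derivative proportional to $w^{k-1}(1-w)^{m-1}$. Its fibre over $0$ consists of $w=0$, with multiplicity $k$, and $m-1$ simple points. Its fibre over $1$ consists of $w=1$, with multiplicity $m$, and $k-1$ simple points. Put
\[B(w)=\varphi(\alpha g(w)),\qquad f(w)=(w-1)g(w)/w^{k-1}.\]
Then $B$ has degree $hr$ and is branched only over $0,1$ and $\infty$, with indices $3$ over $0$, indices $2$ over $1$, and poles of even order. The double covering $v^2=f(w)$ is branched over the set $D=g^{-1}(0)\cup\{1,\infty\}$, which consists of $m+2$ poles of $B$. For $t\neq0,1,\infty$ the curve
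\begin{equation}
v^2=f(w)(B(w)-t)
\end{equation}
therefore has $hr+m+2=2n+2$ branch points, and genus $n$. The first cohomology groups over $F_p$ of the smooth models of these curves form a representation $W_\alpha:F\to Sp_{2n}(p)$. We can do the same for each conjugate of $\alpha$, and since $\varphi,g$ and $f$ are defined over $\Q$ we have $W_\alpha^\sigma\cong W_{\sigma(\alpha)}$.

Let $\cal L$ be the rank one system over $F_p$ defined by $\sqrt f$, and let $V_\alpha=B_*{\cal L}$. The first cohomology of the curve (2) is that of $\Pj$ with coefficients in the quadratic character defined by its right-hand side. The projection formula for $B$ therefore gives
\[W_\alpha\cong MC_{-1}(V_\alpha).\]

\step3 {\sl $V_\alpha$ is absolutely irreducible, and $V_\alpha\not\cong V_{\alpha'}$ for each conjugate $\alpha'\neq\alpha$.} We have $V_\alpha=\varphi_*U_\alpha$, where $U_\alpha=(\alpha g)_*{\cal L}$ is a system of rank $h$ on the $s$-line, singular only at $0,\alpha$ and $\infty$. Its monodromy group $M$ consists of signed permutation matrices. If $Z_e$ denotes the companion matrix of $X^e+1$, the three local monodromy matrices are similar to
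\[Z_k\oplus(-I_{m-1}),\qquad Z_m\oplus I_{k-1},\qquad Z_h.\]
The first two induce a $k$-cycle and an $m$-cycle with one point in common, so the permutation group induced by $M$ contains $A_h$. The $m$-th power of the second changes exactly $m$ signs, where $0<m<h$, so $M$ contains all changes of an even number of signs. Since $h$ is large, any normal subgroup of index at most $r!$ in $M$ also induces a group containing $A_h$. Taking commutators shows that it contains the even sign changes, so it is absolutely irreducible.

Let $Y$ be the Galois closure of the covering $\varphi$, corresponding to a normal subgroup $\Gamma$ of index at most $r!$ in $F$. Let $s_1,\ldots,s_r$ be the functions on $Y$ satisfying $\varphi(s_i)=t$. The restriction of $V_\alpha$ to $\Gamma$ is the direct sum of the systems $s_i^*U_\alpha$. These are absolutely irreducible by the preceding paragraph, and $F$ permutes them transitively. It is therefore sufficient to show that $s_i^*U_\alpha\cong s_j^*U_{\alpha'}$ implies $\alpha'=\alpha$ and $i=j$.

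Let $Q\in Y$ lie over $t=\infty$, with $s_i(Q)$ a pole of $\varphi$ of order $e$. The square of the local monodromy of $s_i^*U_\alpha$ at $Q$ is the $N$-th power of that of $U_\alpha$ at $s_i(Q)$, where $N=2E/e$ is even and at most $E$. The $N$-th power of a companion matrix fixes a subspace of dimension at most $N$. Hence the fixed space of this square has dimension in
\[[0,E],\qquad[m-1,m-1+E],\qquad[k-1,k-1+E]\qquad{\rm or}\qquad\{h\}\]
as $s_i(Q)$ is $\infty$, $0$, $\alpha$ or some other pole. These four ranges are disjoint.

Thus if $s_i^*U_\alpha\cong s_j^*U_{\alpha'}$, the functions $s_i/\alpha$ and $s_j/\alpha'$ take each of the values $\infty,0$ and $1$ at the same points of $Y$. Their zeros and poles have the same multiplicities, since these depend only on the orders of $\varphi$ at $0$ and $\infty$. Hence $s_i/\alpha=s_j/\alpha'$. It follows that $\varphi$ is invariant under $s\mapsto(\alpha'/\alpha)s$, so $\alpha'/\alpha$ is a root of unity. Therefore $\alpha'=\alpha$ and $i=j$.

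\step4 {\sl The first triple.} By Proposition~3.1, $W=W_\alpha$ is absolutely irreducible. On $V=V_\alpha$ the elements $x$ and $y$ act as products of $hr/3$ disjoint $3$-cycles and $hr/2$ disjoint transpositions, in suitable bases. Proposition~3.1(2) then shows that
\begin{itemize}
\item $W(y)-1$ has square $0$ and rank $hr/2$;
\item $W(x)$ has minimal polynomial $(X-1)(X^2-X+1)=X^3-2X^2+2X-1$, with $X^2-X+1$ occurring $hr/3$ times as an elementary block.
\end{itemize}
The matrix $V(z)$ has one block for each pole of $B$. If the pole has order $e$, this block is the companion matrix of $X^e+1$ or $X^e-1$ as the pole does or does not lie in $D$. Only the pole $w=1$ has order divisible by $\ell$, and its order is at most $mE$. The eigenvalues of $W(z)$ other than $\pm1$ are the negatives of those of $V(z)$, with the same multiplicities. Hence $W(z)$ has a power $u$ of order $\ell$ with $\rk(u-1)\leq mE=O(\log n)$. Lemma~4.1 now gives $W(F)=Sp_{2n}(p)$.

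Let $\rho_1$ be the induced epimorphism onto $G=PSp_{2n}(p)$. Then $x_1$ and $y_1$ have orders $6$ and $p$. The order of $z_1$ is divisible by $\ell$, and all its prime factors divide $2pEhkm$.

We claim that no power of $W(x)$, $W(y)$ or $W(z)$ is a transvection. Suppose that the largest Jordan block of a unipotent matrix $u$ has size in $(p^j,p^{j+1}]$. The subgroup of order $p$ in $\langle u\rangle$ is generated by $1+(u-1)^{p^j}$. This is a transvection only if the largest block is unique and has the even size $p^j+1$. This settles the claim for $x$ and $y$.

For $z$, a pole whose order has $p$-part $p^a$ contributes Jordan blocks of size $p^a$ to $V(z)$. Since the order is even, a pole in $D$ contributes no eigenvalue $\pm1$, while a pole outside $D$ contributes one block for each of $1$ and $-1$. In $W(z)$ these two blocks acquire sizes $p^a+1$ and $p^a-1$. The other blocks keep their sizes, and any new blocks have size $1$. A largest block of even size must therefore have size $p^a+1$ and come from a pole outside $D$. Every such pole belongs to a set of $h$ or $k-1$ poles outside $D$ of equal order, namely the simple points in a fibre of $\alpha g$. The block is therefore not unique, which proves the claim.

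\step5 {\sl The second triple.} There are eight distinct primes $\ell_1,\ldots,\ell_8$, none dividing $6pEhkm$, such that
\[\ell_1+\ell_2+\ell_3+\ell_4=\ell_5+\ell_6+\ell_7+\ell_8=2n+4.\]
Indeed, only $O(\log n)$ primes are excluded. We first choose $\ell_1$ and $\ell_5$ of size $O(\log n)$. By Vinogradov's theorem~\cite[Ch.~26]{Dav}, each of the odd numbers $2n+4-\ell_1$ and $2n+4-\ell_5$ is a sum of three primes in at least a constant multiple of $n^2/(\log n)^3$ ways. Only $O(n\log n)$ of these sums involve an excluded, repeated or previously chosen prime.

Let $f_1$ and $f_2$ be the products of the cyclotomic polynomials $\Phi_{\ell_i}$ for $i\leq4$ and for $i\geq5$. Over $F_p$ they are coprime, separable and self-reciprocal, of degree $2n$. By Lemma~3.2 their hypergeometric triple is absolutely irreducible and isomorphic to its dual, so it preserves a non-degenerate bilinear form. This form is alternating, since an orthogonal group in odd characteristic contains no transvections. The coefficient of $X$ in $f_1$ is $4$, so Lemma~4.1 shows that the triple generates $Sp_{2n}(p)$.

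The resulting triple $\rho_2$ in $G$ has orders $\ell_1\ell_2\ell_3\ell_4$, $p$ and $\ell_5\ell_6\ell_7\ell_8$. Both triples satisfy condition~(2) of \S1. The only prime dividing orders in both is $p$, and $y_2$ is the image of a transvection, so Step~4 gives condition~(3). Thus we have a Beauville structure.

\step6 {\sl The Galois action.} We verify the hypotheses of Proposition~2.1. Every automorphism of $G$ is induced by a symplectic similitude, and it is inner if and only if the multiplier is a square in $F_p$. The six cyclic subgroups have distinct orders, apart from $\langle y_1\rangle$ and $\langle y_2\rangle$, which are distinguished by their Jordan forms. This gives (i).

If $\ker\rho_1^\sigma=\ker\rho_1$, then $W_{\sigma(\alpha)}\cong W_\alpha\otimes\varepsilon$ for some character $\varepsilon:F\to\{\pm1\}$. The minimal polynomials in Step~4 are the same for $\alpha$ and $\sigma(\alpha)$, and they show that $\varepsilon(x)=\varepsilon(y)=1$. Applying $MC_{-1}$ gives $V_{\sigma(\alpha)}\cong V_\alpha$, so $\sigma(\alpha)=\alpha$ by Step~3. This gives (ii).

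Now let $\sigma\in\G_K$. The family (2) is defined over $K$, so $W_\alpha$ extends to the arithmetic fundamental group over $K$. By the Weil pairing, a lift of $\sigma$ acts as a similitude with multiplier $c(\sigma)^{\pm1}$. Thus $\rho_1^\sigma=\theta_1\circ\rho_1$, where $\theta_1$ is inner if and only if $c(\sigma)$ is a square mod~$(p)$.

Raising to the power $c(\sigma)$ permutes the roots of each $f_i$ and sends transvections to transvections. By Lemma~3.2, $\rho_2^\sigma=\theta_2\circ\rho_2$ for some automorphism $\theta_2$, which sends $y_2$ to a conjugate of $y_2^{c(\sigma)}$. There are two conjugacy classes of transvections. They are transposed by the outer automorphisms, and also by raising to a power which is a non-square mod~$(p)$. Thus $\theta_2$ is also inner if and only if $c(\sigma)$ is a square mod~$(p)$. Since $|{\rm Out}\,G|=2$, this gives (iii). \done

\noindent{\bf Example 4A.} For $K=\Q(\sqrt[3]2)$ we can take $\alpha=1+\sqrt[3]2$ and $b=27u(1-u)^2/4$, where $u=((s-1)^3+1)/3$, so that $r=54$. For each large $n$ and each odd prime $p$ we obtain an orbit of three Beauville surfaces with group $PSp_{2n}(p)$. One is real, and the other two are complex conjugates whose fundamental group is not isomorphic to that of the first.

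\section{Representations of the Hurwitz triangle group}

We now turn to the triangle group
\[\Delta=\langle x,y,z\mid x^2=y^3=z^7=xyz=1\rangle.\]
It is perfect, and it is the normal closure of each of $x,y$ and $z$. A single convolution does not preserve the orders of these generators, but we will show that certain long sequences of convolutions do.

Let $V$ be an irreducible complex representation of $F$, and let $A_1,A_2,A_3$ be the images of $x,y,z$. A {\sl marking\/} of $V$ is an array $\xi=(\xi_{ij})$ of roots of unity, with rows of lengths $2,3$ and $7$, such that $\prod_j(A_i-\xi_{ij})=0$ for each $i$. Repeated entries are allowed. The {\sl dimension vector\/} $\nu$ is given by
\[\nu_{ij}=\rk\prod_{l<j}(A_i-\xi_{il})-\rk\prod_{l\leq j}(A_i-\xi_{il}).\]
If the entries in row $i$ are distinct, these are the multiplicities of the eigenvalues of $A_i$. We consider only marked representations with $\nu_{37}\geq2$. We identify those which differ by a {\sl twist}, in which $A_i$ and row $i$ are multiplied by a root of unity $\mu_i$, where $\mu_1\mu_2\mu_3=1$.

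Let $\Lambda$ be the lattice of integer arrays $\nu$ whose three rows have a common sum $r(\nu)$, with the form
\[(\nu,\nu')=\sum_{i,j}\nu_{ij}\nu'_{ij}-r(\nu)r(\nu').\]
In terms of the unit arrays $e_{ij}$, it has a basis of simple roots $\alpha_0=e_{11}+e_{21}+e_{31}$ and $\alpha_{ij}=e_{i,j+1}-e_{ij}$, of type $E_{10}$. Omitting $\alpha_{36}$ leaves an affine root system of type $E_8$. The form is positive semidefinite on its span, with radical generated by
\[\delta=(3,3;\ 2,2,2;\ 1,1,1,1,1,1,0).\]
From now on roots will belong to this affine system, and $\cal W$ will denote its Weyl group, acting on $\Lambda$. The {\sl inversions\/} of $w\in\cal W$ are the positive roots which it makes negative. A marking defines a character $q(\nu)=\prod\xi_{ij}^{\nu_{ij}}$ of $\Lambda$, which determines the marking up to a twist.

For each simple root $\gamma$ with $q(\gamma)\neq1$ we define an operation on marked representations. If $\gamma=\alpha_{ij}$, we transpose $\xi_{ij}$ and $\xi_{i,j+1}$. If $\gamma=\alpha_0$, we first twist so that $\xi_{11}=\xi_{21}=1$ and $\xi_{31}=\lambda=q(\alpha_0)$. We then replace $V$ with $MC_\lambda(V)$, marked by the rows
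\[(1,\lambda\xi_{12}),\qquad(1,\lambda\xi_{22},\lambda\xi_{23}),\qquad(\lambda^{-1},\lambda^{-1}\xi_{32},\ldots,\lambda^{-1}\xi_{37}).\]
By Proposition~3.1 this is a marking, the entries $\nu_{ij}$ with $j\geq2$ are unchanged, and $r(\nu)$ decreases by $(\nu,\alpha_0)$. Thus in either case the operation is an involution which replaces $\nu$ with $s_\gamma\nu$ and $q$ with $q\circ s_\gamma$, where $s_\gamma$ is the reflection in $\gamma$. It preserves $\nu_{37}$, so the dimension never falls below $2$.

\begin{lemma}
Let $w\in\cal W$, and suppose that $q(\gamma)\neq1$ for every inversion $\gamma$ of $w$. Then each reduced word for $w$ gives a sequence of operations which are all defined. Their composite $R_w$ is invertible and independent of the word, and it replaces $\nu$ with $w\nu$ and $q$ with $q\circ w^{-1}$.
\end{lemma}

\pf The values required to differ from $1$ at the successive steps are the values of $q$ on the inversions of $w$. Any two reduced words are connected by braid relations, so it remains to check these when both sides are defined. They are clear except for the pairs $\alpha_0,\alpha_{i1}$.

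For $i=3$, let $\xi_{11}=\xi_{21}=1$, and let the third row begin $(a,b,\ldots)$. One side of the relation replaces $V$ with $MC_{b/a}(MC_a(V))$, and the other with $MC_b(V)$. These are isomorphic by Proposition~3.1(3). In both cases the entries after the first in rows $1$ and $2$ are multiplied by $b$, and the third row becomes $(a/b,1/b,\xi_{33}/b,\ldots,\xi_{37}/b)$.

The cases $i=1,2$ follow by symmetry (compare~\cite{Sim}). Indeed, the operation for $\alpha_0$ takes middle cohomology in $s$ after tensoring $V$ with a rank one system on the space of pairs $s\neq t$. This system has monodromy $\xi_{11}^{-1},\xi_{21}^{-1},\xi_{31}^{-1}$ around $s=0,1,\infty$, and $\lambda$ around $s=t$. These conditions determine it up to a system depending only on $t$, which merely twists the result. The operation is therefore compatible with the M\"obius transformations permuting $0,1$ and $\infty$. \done

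Let $\omega=e^{2\pi i/3}$ and $\zeta=e^{2\pi i/7}$. Representations of $\Delta$ are the representations of $F$ marked by
\[\xi=(1,-1;\ 1,\omega,\omega^2;\ \zeta,\zeta^2,\ldots,\zeta^6,1),\]
and from now on $\xi$ and $q$ refer to this marking. Let $\beta$ be the root $e_{22}-e_{23}$. Let $\cal V$ be the set of isomorphism classes of irreducible representations of $\Delta$ with finite image and rational character, in which $z$ has eigenvalue $1$ with multiplicity at least $2$. This set is invariant under $\G$, and its members are self-dual.

\begin{prop}
For each positive multiple $k$ of $6$ there is an injection $\Theta_k$ from $\cal V$ to the set of classes of irreducible representations of $\Delta$, with the following properties.
\begin{enumerate}
\item If $V$ has dimension vector $\nu$, with $\nu_{37}=m$, then $\Theta_k(V)$ has dimension vector
\[\nu-km\beta+k^2m\delta.\]
In particular, it has dimension $\dim V+6mk^2$, and $z$ still has eigenvalue $1$ with multiplicity $m$.
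\item The character of $\Theta_k(V)$ takes values in $\Q(\omega)$, and its complex conjugate is the character of the dual.
\item For any identification of $\C$ with $\overline\Q_p$, the representation $\Theta_k(V)$ extends continuously to $\hat F$, and $\Theta_k(V)^\sigma$ is isomorphic to $\Theta_k(V^\sigma)$ or its dual as $c(\sigma)\equiv1$ or $-1$ {\rm mod}~$(3)$.
\end{enumerate}
\end{prop}

\pf Let $w$ be the translation $(s_{\delta-\beta}s_\beta)^k\in\cal W$. It acts on $\Lambda$ by
\[w\nu=\nu+k(\nu,\delta)\beta-\bigl(k(\nu,\beta)+k^2(\nu,\delta)\bigr)\delta.\]
For a root $\gamma$ we have $w\gamma=\gamma-k(\gamma,\beta)\delta$, so each inversion of $w$ satisfies $(\gamma,\beta)\neq0$. By semidefiniteness, $(\gamma,\beta)=\pm1$ or $\pm2$. Now $q(\gamma)$ is the product of $\omega^{(\gamma,\beta)}$ and a $14$th root of unity, so $q(\gamma)\neq1$. Thus $R_w$ is defined.

Since $q(\beta)=\omega^{-1}$, $q(\delta)=-1$ and $6$ divides $k$, we have $q\circ w^{-1}=q$. After a unique twist, $R_w(V,\xi)$ therefore has the form $(W,\xi)$, and we put $\Theta_k(V)=W$. This map is injective since $R_w$ is invertible. For $V\in\cal V$ we have $(\nu,\beta)=0$ and $(\nu,\delta)=-m$, which gives (1).

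Let $\pi\in\cal W$ be a permutation of the first six entries of the third row. It fixes $\beta$ and $\delta$, so it commutes with $w$. The inversions of $\pi^{\pm1}$ are orthogonal to $\beta$, and $q$ is non-trivial on them, whereas no inversion of $w^{\pm1}$ is orthogonal to $\beta$. Hence the length of $w\pi=\pi w$ is the sum of the lengths of $w$ and $\pi$. Lemma~5.1 gives $R_wR_\pi=R_\pi R_w$, that is,
\begin{equation}
R_w(V,\pi\xi)=(\Theta_k(V),\pi\xi).
\end{equation}

Each of our operations commutes with the following three transformations: applying an automorphism of $\C$ to a representation and its marking; taking the dual and inverting the marking; and applying $\sigma\in\G$ while raising the marking to the power $c(\sigma)$. For convolutions this follows from the definition, Proposition~3.1(4) and equation~(1).

An automorphism of $\C$ fixing $\omega$ fixes $V$ and sends $\xi$ to some $\pi\xi$, so by equation~(3) it fixes $\Theta_k(V)$. Complex conjugation has the same effect on $(V,\xi)$ as duality. This proves (2). Finally, raising $\xi$ to a power which is coprime to $14$ and congruent to $1$ mod~$(3)$ also gives some $\pi\xi$. Applying equation~(3) to $V^\sigma$, after dualising if $c(\sigma)\equiv-1$, proves the last assertion. \done

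\noindent{\bf Example 5A.} The irreducible representation of degree $8$ of $L_2(7)$ has dimension vector $(4,4;\,2,3,3;\,1,1,1,1,1,1,2)$. Applying $\Theta_6$ gives an irreducible representation of $\Delta$ of degree $440$, with dimension vector $(220,220;\,146,135,159;\,73,73,73,73,73,73,2)$.

\medskip

The fact that one eigenvalue of $z$ remains so rare forces the image to be large.

\begin{prop}
If $V\in\cal V$, then for all sufficiently large $k$ the image of $W=\Theta_k(V)$ is Zariski dense in $SL_d(\C)$, where $d=\dim W$.
\end{prop}

\pf We let $k\to\infty$, with $V$ and hence $m$ fixed. The traces of $x,y$ and $z$ on $W$ are $o(d)$, $o(d)$ and $-d/6+o(d)$. The Zariski closure $H$ of the image is perfect and reductive, and lies in $SL_d(\C)$.

Consider any irreducible projective representation $B$ of $\Delta$, of dimension $e$, and let $b_1,\ldots,b_7$ be the multiplicities of the eigenvalues of $z$. By Scott's inequality~\cite{Sco} for ${\rm End}\,B$, the dimensions of the centralisers of $x,y$ and $z$ have sum at most $e^2+2$. The first two are at least $e^2/2$ and $e^2/3$, so $\sum b_j^2\leq e^2/6+2$. If two of the $b_j$ were bounded, this sum would be at least $e^2/5-O(e)$. Hence:
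\begin{quote}
$(*)$ as $e\to\infty$, six of the multiplicities $b_j$ tend to infinity.
\end{quote}

\step1 {\sl $W$ is primitive and tensor-indecomposable.} Let $\Delta$ be generated by $a$ conjugates of $z$. Suppose that there is a system of imprimitivity with $j>1$ blocks, on which $z$ has $u$ cycles of length $7$. Each block is moved by one of the generators, so $j\leq7au$. Each of these cycles contributes $d/j$ to the multiplicity of the eigenvalue $1$, so $ud/j\leq m$. Hence $d\leq7am$, which is false for large $k$.

Suppose that $W\cong A\otimes B$ projectively, with $2\leq\dim A\leq\dim B$. Then $z$ is not scalar on $A$, so it has two distinct eigenvalues there. Two of the seven multiplicities for $B$ are therefore at most $m$. Since $\dim B\geq\sqrt d$, this contradicts $(*)$.

\step2 {\sl $H$ is infinite.} For a matrix with eigenvalues $e^{2\pi i\theta}$, where $0\leq\theta<1$, call the sum of the numbers $\theta$ its age. Suppose that a representation $M$ of $\Delta$ has finite image and no non-zero invariant vectors. By the Chevalley--Weil formula~\cite{CW}, the ages of $x,y$ and $z$ have sum at least $\dim M$, since the difference is a multiplicity in a space of holomorphic differentials.

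If $H$ is finite we can take $M=W\otimes U$, where $U$ is the $3$-dimensional representation of the quotient $L_2(7)$ in which $z$ has eigenvalues $\zeta^3,\zeta^5,\zeta^6$. Up to errors $o(d)$, the ages of $x$ and $y$ are $3d/4$ and $d$. The eigenvalue $\zeta^j$ of $z$ has multiplicity $d/3$ for $j=3,5,6$, and $d/2$ otherwise, so $z$ has age $7d/6$. The total is $35d/12+o(d)<3d=\dim M$, a contradiction.

\step3 {\sl $H$ is a connected almost simple algebraic group.} By Steps 1 and 2 and Clifford's theorem, the identity component $H^\circ$ acts irreducibly. It is therefore semisimple, and $W$ is a tensor product of representations of its simple factors.

Suppose that $z$ permutes seven of these factors cyclically, each acting in dimension $e\geq2$. The trace of $z$ on their tensor product, scaled to have finite order, has modulus at most $e$. Thus $|{\rm tr}\,W(z)|\leq d/e^6\leq d/64$, which is false. So $z$, and hence $\Delta$, normalises each factor, and by Step~1 there is only one. Its outer automorphism group is soluble and $H$ is perfect, so $H=H^\circ$.

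\step4 {\sl $H=SL_d(\C)$.} Choose a maximal torus containing $W(z)$, a non-central element of order $7$. If the assertion fails for infinitely many $k$, we will show that along a subsequence the number of weights of $W$ taking the value $1$ on $z$ is unbounded. This is impossible, since it is at most $m$.

If $H$ has bounded rank, we may assume that its type is fixed, so the highest weight tends to infinity. Choose a root $\gamma$ of $H$ with $\gamma(z)\neq1$. Some Weyl conjugate of the highest weight lies on a $\gamma$-string of unbounded length, and every seventh weight on this string takes the value $1$ on $z$.

Now let the rank tend to infinity. The multiplicities of $\omega$ and $\omega^2$ for $y$ differ, so $W$ is not self-dual, and $H$ has type $D_n$ or $A_{n-1}$. We can apply $(*)$ to the natural projective representation of $H$. Let $\epsilon_1,\ldots,\epsilon_n$ be the usual coordinates for weights, evaluated on a lift of $z$ to the simply connected group.

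In type $D_n$, all coordinates of the highest weight are non-zero since $W$ is not self-dual. By $(*)$, two distinct values each occur unboundedly often among the $\epsilon_a(z)$. Thus for arbitrarily large $N<n/2$ there are $N$ roots $\epsilon_a-\epsilon_b$, with disjoint pairs of indices, which take the same non-trivial value on $z$. Some Weyl conjugate of the highest weight is positive at each index $a$ and negative at each index $b$. Subtracting from it any subset of these mutually orthogonal roots gives a weight of $W$. As $N$ grows, every seventh root of unity occurs as the value of unboundedly many of these weights.

In type $A_{n-1}$, suppose that $W$ is neither the natural module nor its dual. Every dominant weight below the highest weight is a weight of $W$. After dualising if necessary, and according to its central character, $W$ therefore has as weights all the Weyl conjugates of one of
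\[\epsilon_1-\epsilon_2,\qquad\epsilon_1+\epsilon_2-\epsilon_3,\qquad\epsilon_1+\cdots+\epsilon_j\quad(2\leq j\leq n/2).\]
For arbitrarily large $N$, use $(*)$ to choose $N$ indices for each of six distinct values of $\epsilon_a(z)$. The Weyl orbit contains all weights $\mu+\epsilon_a\pm\epsilon_b$, where $a\neq b$ range over these $6N$ indices, the sign is fixed, and $\mu$ is a fixed weight supported on the other indices. If $J$ is a set of six residues mod~$(7)$, then both $J+J$ and $J-J$ contain every residue. Hence at least $N(N-1)/2$ of these weights take the value $1$ on $z$. \done

\section{Linear and unitary groups $L_d(p)$ and $U_d(p)$}

To apply these results we need a member of $\cal V$ with stabiliser $\G_K$. The action of $\G$ on $\hat F$ descends to $\hat\Delta$. Every proper normal subgroup of finite index in $\Delta$ is a surface group of genus at least $3$, and these subgroups correspond bijectively to Hurwitz curves. The group $\G$ permutes them with open stabilisers, and it does so faithfully by~\cite{GJ} (see~\cite[Corollary~3]{Kuc}).

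\begin{lemma}
Let $\Gamma\leq N$ be proper normal subgroups of finite index in $\Delta$. For all sufficiently large $n$ there is an epimorphism $\theta:N\to A_n$ such that $\theta(\Gamma)=A_n$ and the normaliser of $P=\Gamma\cap\ker\theta$ in $\Delta$ is $N$.
\end{lemma}

\pf Let $N$ have genus $g\geq3$. Most pairs of elements generate $A_n$~\cite{Dix}, and every element of $A_n$ is a commutator~\cite{Ore}, so for large $n$ there are at least $\frac12|A_n|^{2g-2}$ epimorphisms $\theta$. All of them map $\Gamma$ onto $A_n$, once $|A_n|>|N:\Gamma|$.

If the normaliser of $P$ is larger than $N$, it contains one of the finitely many subgroups $N'$ in which $N$ has prime index. The action of $N'$ on $\Gamma/P$ then extends $\theta$ to a homomorphism $N'\to S_n$. Liebeck and Shalev~\cite{LS} showed that a Fuchsian group with Euler characteristic $-\mu$ has $(n!)^{\mu+1+o(1)}$ homomorphisms to $S_n$. For $N'$ we have $\mu\leq g-1$. Since $g<2g-2$, some $\theta$ has no such extension. \done

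\begin{prop}
For each number field $K$ there is some $V\in\cal V$, of dimension coprime to $6$, such that $V^\sigma\cong V$ if and only if $\sigma\in\G_K$.
\end{prop}

\pf By faithfulness and compactness there are proper normal subgroups $N_1,\ldots,N_a$ of finite index whose common stabiliser lies in $\G_K$. Let $\Gamma_0$ be the intersection of all their Galois conjugates. Apply Lemma~6.1 to each pair $\Gamma_0\leq N_i$, with distinct degrees $n_i$, to obtain subgroups $P_i$. Let $R$ be the intersection of all the conjugates of the $P_i$ in $\Delta$. Then $\Gamma_0/R$ is a direct product of alternating groups, with one factor for each of these conjugates. If $\sigma$ fixes $R$, it therefore fixes the conjugacy class of each $P_i$, and hence fixes each normaliser $N_i$. Thus the stabiliser of $R$ lies in $\G_K$.

Let $\Gamma$ be the intersection of the Galois conjugates of $R$. Apply Lemma~6.1 to $\Gamma\leq R$, with $n$ a large multiple of $6$, and let $\cal O$ be the conjugacy class of $P$ in $\Delta$. Its stabiliser fixes $R$, so it lies in $\G_K$. Compose $\theta$ with the irreducible constituent of degree $n-1$ of the natural permutation representation, and let $V_{\cal O}$ be the representation of $\Delta$ obtained from this by tensor induction from $R$. It depends only on $\cal O$, since $R$ is the normaliser of $P$ and $\theta$ is its action on $\Gamma/P$.

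Let $V$ be the tensor product of the representations defined in this way by the distinct images of $\cal O$ under $\G_K$. Its restriction to $\Gamma$ is a tensor product of irreducible representations of distinct simple quotients $\Gamma/P'$, where $P'$ ranges over the members of these classes. As $\Gamma$ maps onto the product of these quotients, $V$ is irreducible and determines this set of classes. Thus $V^\sigma\cong V$ if and only if $\sigma$ preserves the $\G_K$-orbit of $\cal O$, that is, $\sigma\in\G_K$.

Finally, $V$ is defined over $\Q$, and has finite image and dimension a power of $n-1$. The element $z$ acts freely on the cosets of each Galois conjugate of $R$, so its trace on $V$ is a power of $n-1$, and is positive. Hence the multiplicity of its eigenvalue $1$ is at least $\frac17\dim V\geq2$. \done

Let $\tilde G_p$ denote $SL_d(p)$ or $SU_d(p)$ as $p\equiv1$ or $-1$ mod~$(3)$, and let $G_p$ be its simple quotient $L_d(p)$ or $U_d(p)$. For $d\geq3$, the group ${\rm Aut}\,G_p$ is generated by $PGL_d(p)$ or $PGU_d(p)$, together with an automorphism which sends the natural module to its dual.

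\begin{lemma}
Let $W:F\to SL_d(\C)$ have Zariski dense image and satisfy the conclusion of Proposition~5.2(2). For all sufficiently large $p$, its reduction modulo a prime of $\Q(\omega)$ dividing $p$ gives an epimorphism $F\to\tilde G_p$.
\end{lemma}

\pf The span of $W(F)$ over $\Q(\omega)$ is a central simple algebra of degree $d$. By the condition on the character and the non-degeneracy of the trace form, $W(g)\mapsto W(g^{-1})$ extends to an involution of the second kind. Its special unitary group is a simply connected, absolutely almost simple group over $\Q$, whose rational points contain $W(F)$ as a dense subgroup. By strong approximation~\cite{MVW}, $W(F)$ maps onto its group of points over $F_p$ for all large $p$. This group is $SL_d(p)$ or $SU_d(p)$ as $p$ is split or inert in $\Q(\omega)$. \done

\begin{thm}
For each number field $K$ there are infinitely many integers $d$, coprime to $6$, such that the following hold for all sufficiently large primes $p$ (depending on $K$ and $d$).
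\begin{enumerate}
\item The simple group $G_p$ is the automorphism group of a Hurwitz curve with field of moduli $K$.
\item If $d$ is coprime to $p-1$ in the linear case, or to $p+1$ in the unitary case, then the triple defining this curve is part of a Beauville structure for $G_p$ which realises $K$.
\end{enumerate}
\end{thm}

\noindent(By Dirichlet's theorem, for each $d$ both cases of part (2) occur for infinitely many $p$.)

\medskip

\pf Take $V$ as in Proposition~6.2, and let $W=\Theta_k(V)$ with $k$ large. Its dimension $d=\dim V+6mk^2$ is coprime to $6$. By Proposition~5.3 and Lemma~6.3, its reduction $\overline W$ maps $\Delta$ onto $\tilde G_p$ for all large $p$. Let $\rho_1$ be the induced epimorphism onto $G_p$.

As $V'$ ranges over the finitely many Galois conjugates of $V$, the representations $\Theta_k(V')$ and their duals are pairwise non-isomorphic. Indeed, $\Theta_k$ is injective, and the eigenvalue $\omega$ of $y$ is less frequent than $\omega^2$ in each $\Theta_k(V')$, but more frequent in its dual. For large $p$ their characters remain distinct after reduction.

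If $\ker\rho_1^\sigma=\ker\rho_1$, then $\overline W^\sigma$ is projectively equivalent to $\overline W$ or its dual. Since $\Delta$ is perfect, it is isomorphic to one of them. Proposition~5.2(3) then gives $V^\sigma\cong V$, so $\sigma\in\G_K$. Conversely, if $\sigma\in\G_K$ the same proposition shows that
\begin{equation}
\overline W^\sigma\cong\overline W\ \hbox{ or }\ \overline W^*\qquad\hbox{as}\qquad c(\sigma)\equiv1\ \hbox{ or }\ {-1}\ {\rm mod}\ (3),
\end{equation}
so $\ker\rho_1^\sigma=\ker\rho_1$. This proves part~(1).

For part~(2), choose $b\in\{1,2\}$ with $d+b\equiv0$ mod~$(3)$. Let $U:F\to SL_d({\bf Z}[\omega])$ be given by the hypergeometric triple of
\[f_1=(X-1)^d\qquad{\rm and}\qquad f_2=(X-\omega)^{d-b}(X-\omega^2)^b.\]
The Zariski closure of its image is reductive. The identity component contains the regular unipotent element $U(x)$, so it acts irreducibly. It also contains the transvection $U(y)$. A connected irreducible subgroup of $SL_d(\C)$ containing a transvection is $SL_d(\C)$ or $Sp_d(\C)$ (see~\cite[\S6]{BH} or~\cite[Ch.~1]{Katz90}). Since $d$ is odd, the image of $U$ is dense.

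By Lemma~3.2, the complex conjugate of $U$ is isomorphic to $U^*$, and $U^\sigma\cong U$ or $U^*$ as $c(\sigma)\equiv1$ or $-1$ mod~$(3)$. Lemma~6.3 gives an epimorphism $\rho_2:F\to\tilde G_p$ for all large $p$. Under the coprimality hypothesis $\tilde G_p=G_p$, and all automorphisms preserving the natural module are inner.

If $p>d$ then $x_2,y_2$ and $z_2$ have orders $p,p$ and $3p$. The only prime dividing orders in both triples is $3$. Now $y_1$ has $1$ as an eigenvalue, whereas the elements of order $3$ in $\langle z_2\rangle$ do not. Thus $\rho_1$ and $\rho_2$ form a Beauville structure. Hypothesis (i) of Proposition~2.1 follows from the orders and the Jordan forms of $x_2$ and $y_2$, and (ii) has been proved above. Hypothesis (iii) holds because both triples obey the rule in equation~(4). \done

Our constructions need the rank of the group to grow with $K$, and they say nothing about families of bounded rank. For the groups $L_2(q)$ the Galois action on dessins is not faithful, by~\cite{Gui}. This suggests the following question:

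\medskip
\centerline{\sl Is there a fixed $d$ such that $\G$ acts faithfully on Beauville surfaces with groups $L_d(q)$?}

\end{document}
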